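\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vtB}{\vartheta_B}
\newcommand{\uvt}{\underline{\vartheta}}
\newcommand{\ovt}{\overline{\vartheta}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vB}{\mathbf{B}}
\newcommand{\bB}{\mathbf{B}_B}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vj}{\mathbf{j}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bfomega}{\boldsymbol{\omega}}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}
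\newcommand{\Curl}{\mathbf{curl}_x}
\newcommand{\Del}{\Delta_x}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\intT}[1]{\int_{\mathbb{T}} #1 \dx}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\oS}{\overline{S}}

\begin{document}

\title{Dissipativity of compressible magnetohydrodynamics\\ under general boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the complete system of compressible magnetohydrodynamics has a bounded absorbing set whenever the temperature is prescribed on a part of the boundary and no admissible velocity field is free of viscous friction. For fluids with bulk viscosity, these two conditions are also necessary. The boundary conditions for the velocity and the magnetic field may be combined freely, and the driving force need not be potential. For gases whose entropy vanishes at a mild algebraic rate at zero temperature, such as the Fermi gas, the restriction $\beta>6$ on the growth of the heat conductivity is relaxed to $\beta\ge 10/3$. The latter result rests on a renormalized entropy inequality, which we derive for weak solutions.
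\end{abstract}

\section{Introduction}
\label{i}

A fluid that is heated, magnetized and stirred from outside receives energy permanently. Viscosity and resistivity turn this energy into heat, and the heat can escape only through the walls. A basic question about such an open system is whether the losses always prevail once the energy is large.

We study this question for a compressible, viscous, electrically and heat conducting fluid in a bounded domain $\Omega\subset R^3$. Its density $\vr$, temperature $\vt$, velocity $\vu$ and magnetic field $\vB$ obey the equations of \emph{compressible magnetohydrodynamics (MHD)}:

\begin{mdframed}
\textbf{Equation of continuity:}
\begin{equation}\label{p1}
\partial_t\vr+\Div(\vr\vu)=0.
\end{equation}
\textbf{Momentum equation:}
\begin{equation}\label{p2}
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\bfomega\times\vr\vu+\Grad p(\vr,\vt)=\Div\mathbb{S}+\Curl\vB\times\vB+\vr\vg.
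\end{equation}
\textbf{Induction equation:}
\begin{equation}\label{p3}
\partial_t\vB+\Curl(\vB\times\vu)+\Curl(\zeta(\vt)\Curl\vB)=0,\qquad \Div\vB=0.
\end{equation}
\textbf{Entropy balance:}
\begin{equation}\label{p4}
\partial_tS+\Div(S\vu)-\Div\vj=\sigma.
\end{equation}
\end{mdframed}

\noindent
Here $S=S(\vr,\vt)=\vr s(\vr,\vt)$ is the entropy density, $\bfomega$ is the angular velocity of the frame, $\vg=\vg(t,x)$ is a driving force, and
\begin{gather*}
\mathbb{S}=\mu(\vt)\Big(\Grad\vu+\Grad^t\vu-\frac23\Div\vu\,\mathbb{I}\Big)+\eta(\vt)\Div\vu\,\mathbb{I},\qquad \vj=\frac{\kappa(\vt)}{\vt}\Grad\vt,\\
\sigma=\frac1\vt\Big(\mathbb{S}:\Grad\vu+\vj\cdot\Grad\vt+\zeta(\vt)|\Curl\vB|^2\Big).
\end{gather*}
For each of the fields $*\in\{\vu,\vt,\vB\}$, the boundary is split into two disjoint compact sets $\Gamma^*_D$ and $\Gamma^*_N$, either of which may be empty. We prescribe:

\begin{mdframed}
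\vspace{-\abovedisplayskip}
\begin{align}
\vu&=0\ \text{on }\Gamma^\vu_D, & \vu\cdot\vn=0,\ (\mathbb{S}\vn)\times\vn&=0\ \text{on }\Gamma^\vu_N,\label{p5}\\
\vt&=\vtB\ \text{on }\Gamma^\vt_D, & \Grad\vt\cdot\vn&=0\ \text{on }\Gamma^\vt_N,\label{p6}\\
\vB\times\vn&=\mathbf{b}_\tau\ \text{on }\Gamma^\vB_D, & \vB\cdot\vn=b_\nu,\ (\vB\times\vu+\zeta\Curl\vB)\times\vn&=0\ \text{on }\Gamma^\vB_N.\label{p7}
\end{align}
\end{mdframed}

\subsection{Levinson dissipativity}

The system is \emph{dissipative in the sense of Levinson} if the total energy
\[
\E=\intO{\Big(\frac12\vr|\vu|^2+\vr e(\vr,\vt)+\frac12|\vB|^2\Big)}
\]
of every global solution eventually stays below a constant determined by the data alone.

For isentropic flows with pressure $\vr^\gamma$, $\gamma>5/3$, this property goes back to Feireisl and Petzeltov\'a \cite{FP}. Feireisl and Kwon \cite{FK} proved it for heat conducting fluids with a hard sphere pressure. Feireisl and \'Swierczewska-Gwiazda \cite{FS} treated the Rayleigh--B\'enard problem for a monoatomic gas, which corresponds to the critical value $\gamma=5/3$. Their result underlies later work on stability \cite{FLS} and on turbulent convection \cite{FLSY}.

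The closest result is due to B\v rezina and Feireisl \cite[Theorem 3.1]{BF}. They proved that \eqref{p1}--\eqref{p7} is dissipative if $\Gamma^\vt_D\ne\emptyset$ and, in addition:
\begin{enumerate}
\item $\Gamma^\vB_D\subset\Gamma^\vu_D$, unless the magnetic boundary data have a solenoidal irrotational extension;
\item $\Gamma^\vu_D\neq\emptyset$;
\item the force $\vg$ is potential;
\item $\kappa(\vt)\approx1+\vt^\beta$ with $\beta>6$.
\end{enumerate}
The first condition is retained in \cite[Section 5.3]{BF} even for walls with friction. The last one is imposed in \cite{FS,FLS} as well, and in the existence theory of Chaudhuri and Feireisl \cite{CF}.

In Theorem \ref{T1} below we remove conditions 1 and 3. We replace condition 2 by a Korn type hypothesis, which is optimal for fluids with bulk viscosity (Theorem \ref{T2}). Condition 4 is relaxed to $\beta\ge6$ in general, and to $\beta\geq10/3$ under a quantitative form of the Third law of thermodynamics. Under that law, the result extends to all $\beta>2$, including the radiative value $\beta=3$, for solutions with $\vt\in L^6_{\rm loc}$. Finally, a solution with initial energy $\E_0$ is absorbed in a time of order $\sqrt{\E_0}$, whereas the proof in \cite{BF} gives a time of order $\E_0$.

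\subsection{Strategy of the proof}

As in \cite{BF,FS}, we use the ballistic energy inequality together with pressure estimates. In that inequality, the entropy production is weighted by an extension $\Theta$ of the boundary temperature, taken harmonic in \cite{BF,FS}. We take $\Theta$ equal to a \emph{large constant} outside a thin boundary layer. The layer is built with the cut-off function of Hopf \cite{Hopf}, which is applied to the boundary velocity in \cite{FK}. The amplified dissipation then absorbs the work of the magnetic boundary data. Combined with an estimate of the pressure near the wall, it also absorbs the work of an arbitrary bounded force.

If $\beta<6$, the flux $\vt^3\vu\cdot\Grad\Theta$ is no longer dominated by the dissipation. We suppress it by making $\Theta$ constant wherever the fluid is hot. This requires testing the entropy inequality by a function of $\vt$. Solutions satisfying inequalities of this kind were constructed by Baer and Vasseur \cite{BV}; for incompressible fluids, see Bul\'\i\v cek, Kaplick\'y and Wintrov\'a \cite{BKW}. We show that the required inequality follows from the usual weak formulation, although the density has no spatial regularity. The proof combines the commutator lemma of DiPerna and Lions \cite{DL} and a convexity argument in the spirit of Alt and Luckhaus \cite{AL} with an auxiliary obstacle problem.

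\subsection{Organization of the paper}

Section \ref{w} collects the hypotheses. The main theorem is stated and proved in Section \ref{AS}, except for the renormalized entropy inequality, which is established in Section \ref{R}. Section \ref{C} shows that the conditions on the boundary are sharp and lists what remains open.

\section{Main hypotheses, weak solutions}
\label{w}

Throughout, $\Omega$ is a bounded domain of class $C^{2+\nu}$. We write $\|\cdot\|_q$ and $\|\cdot\|_{1,q}$ for the norms of $L^q(\Omega)$ and $W^{1,q}(\Omega)$.

\subsection{Equation of state}

We keep the equation of state of \cite{BF}. With $Z=\vr\vt^{-3/2}$ and $a>0$,
\begin{equation}\label{w1}
p=\vt^{\frac52}P(Z)+\frac a3\vt^4,\qquad \vr e=\frac32\vt^{\frac52}P(Z)+a\vt^4,\qquad S=\vr\mathcal{S}(Z)+\frac{4a}3\vt^3,
\end{equation}
where $P\in C^1[0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and
\begin{equation}\label{w2}
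\mathcal{S}'(Z)=-\frac32\,\frac{\frac53P(Z)-P'(Z)Z}{Z^2}<0,\qquad \lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}>0,\qquad \lim_{Z\to\infty}\mathcal{S}(Z)=0.
\end{equation}
The last condition is the Third law of thermodynamics. When $\beta<6$, we use its quantitative form
\begin{equation}\label{w3}
\lim_{Z\to\infty}Z^{\frac13}\mathcal{S}(Z)=0.
\end{equation}
The degenerate Fermi gas satisfies \eqref{w3}, since $\mathcal{S}(Z)\approx Z^{-2/3}$ by Sommerfeld's law.

We record some consequences of \eqref{w1}, \eqref{w2}. First,
\begin{equation}\label{w4}
\vr^{\frac53}+\vt^4\lesssim p\approx\vr e\lesssim1+\vr^{\frac53}+\vt^4.
\end{equation}
Second, $S\geq0$ is strictly increasing in $\vt$, and direct differentiation gives
\begin{equation}\label{w5}
0\le S-\vr\,\partial_\vr S=\partial_\vt p\le\vt\,\partial_\vt S.
\end{equation}
Third, $\vr\mathcal{S}(Z)=\vt^{3/2}Z\mathcal{S}(Z)$, and $\mathcal{S}$ grows at most logarithmically as $Z\to0$. Hence, for every $\ep>0$,
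\begin{align}
S&\le\ep\vr+\Big(\frac{4a}3+1\Big)\vt^3+C_\ep,\label{w6}\\
S&\le\ep\vr^{\frac23}\vt^{\frac12}+C_\ep(1+\vt^3)\qquad\text{if \eqref{w3} holds.}\label{w7}
\end{align}

\subsection{Transport coefficients}

The transport coefficients are continuously differentiable functions of $\vt\geq0$ with
\begin{equation}\label{w8}
\mu\approx1+\vt,\qquad 0\le\eta\lesssim1+\vt,\qquad\zeta\approx1+\vt,\qquad\kappa\approx1+\vt^\beta,\quad\beta>2.
\end{equation}
We say that the fluid \emph{has bulk viscosity} if $\eta\approx1+\vt$. In that case $\mathbb{D}\vv$ denotes the symmetric part of $\Grad\vv$; otherwise it denotes the traceless symmetric part. Set
\[
V_\vu=\big\{\vv\in W^{1,2}(\Omega;R^3)\ \big|\ \vv|_{\Gamma^\vu_D}=0,\ \vv\cdot\vn|_{\partial\Omega}=0\big\}.
\]
Our only requirement on the boundary conditions for the velocity is
\begin{equation}\label{K}
\vv\in V_\vu,\quad\mathbb{D}\vv=0\qquad\Longrightarrow\qquad\vv=0.
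\end{equation}
This holds if $\Gamma^\vu_D\neq\emptyset$, because a non-zero conformal Killing field cannot vanish on a surface. If $\Gamma^\vu_D=\emptyset$ and the fluid has bulk viscosity, \eqref{K} means that $\Omega$ is not rotationally symmetric about any axis.

We recall Korn's inequality $\|\vv\|_{1,2}\lesssim\|\mathbb{D}\vv\|_2+\|\vv\|_2$, valid for all $\vv\in W^{1,2}(\Omega;R^3)$; see Dain \cite{Dain} for the traceless case. By compactness, \eqref{K} implies
\begin{equation}\label{w9}
\|\vv\|_{1,2}\lesssim\|\mathbb{D}\vv\|_2\qquad\text{for }\vv\in V_\vu.
\end{equation}

\subsection{Boundary data}

The boundary data are traces of functions defined on $R\times\overline\Omega$. We assume that $\vg\in L^\infty(R\times\Omega;R^3)$ and
\begin{gather*}
\vtB\in BC^1(R\times\overline\Omega),\qquad0<\uvt\le\vtB\le\ovt,\\
\bB\in L^\infty(R;W^{1,4}(\Omega;R^3)),\qquad\partial_t\bB\in L^\infty(R;L^2(\Omega;R^3)),\qquad\Div\bB=0,
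\end{gather*}
where $\bB\times\vn=\mathbf{b}_\tau$ on $\Gamma^\vB_D$ and $\bB\cdot\vn=b_\nu$ on $\Gamma^\vB_N$. All data admitted in \cite{BF} have such extensions, see \cite[Section 3.1]{BF}. Let
\begin{gather*}
V_\vB=\big\{\mathbf{b}\in W^{1,2}(\Omega;R^3)\ \big|\ \Div\mathbf{b}=0,\ \mathbf{b}\times\vn|_{\Gamma^\vB_D}=0,\ \mathbf{b}\cdot\vn|_{\Gamma^\vB_N}=0\big\},\\
\mathcal{H}=\{\mathbf{h}\in V_\vB\ |\ \Curl\mathbf{h}=0\}.
\end{gather*}
The space $\mathcal{H}$ is finite dimensional. With orthogonality taken in $L^2$,
\begin{equation}\label{w10}
\|\mathbf{b}\|_{1,2}\lesssim\|\Curl\mathbf{b}\|_2\qquad\text{for }\mathbf{b}\in V_\vB\cap\mathcal{H}^\perp,
\end{equation}
see \cite[Theorem 2.1]{CKR} and \cite[Section 2.3]{BF}. The total mass and the projection of $\vB$ onto $\mathcal{H}$ are constants of motion. As in \cite{BF}, we fix them by requiring
\begin{equation}\label{w11}
\intO{\vr}=m_0>0,\qquad\vB(t,\cdot)\in\mathcal{H}^\perp.
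\end{equation}

Constants denoted by $C$, $c$ depend only on $\Omega$, the splitting of $\partial\Omega$, the constitutive functions, $m_0$, $|\bfomega|$, $\uvt$, the above norms of $\vg$, $\vtB$, $\bB$, and on parameters that have already been fixed. They never depend on the solution, except in Section \ref{R}, which is purely qualitative.

\subsection{Weak solutions}

We use the weak solutions of \cite[Definition 2.1]{BF}, see also \cite{FGKS}, with a general force in place of a potential one.

\begin{mdframed}
\begin{Definition}[Weak solution]\label{D1}
A quadruple $(\vr,\vt,\vu,\vB)$ with $\vr\ge0$, $\vt>0$ is a \emph{weak solution} in $(T,\infty)\times\Omega$ if the following holds.
\begin{itemize}
\item \textbf{Regularity.} Locally in time, $\E\in L^\infty$, $\sigma\in L^1(L^1)$, $\vu\in L^2(V_\vu)$, $\vB-\bB\in L^2(V_\vB)$, and $\vt,\log\vt\in L^2(W^{1,2})$, with $\vt=\vtB$ on $\Gamma^\vt_D$.
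\item \textbf{Equation of continuity.} Both \eqref{p1} and
\begin{equation}\label{w12}
\partial_tb(\vr)+\Div(b(\vr)\vu)=\big(b(\vr)-\vr b'(\vr)\big)\Div\vu,\qquad b\in C^1(R),\ b'\in C_c(R),
\end{equation}
hold against test functions in $C^1_c((T,\infty)\times\overline\Omega)$.
\item \textbf{Momentum and induction equations.} Equations \eqref{p2}, \eqref{p3} hold weakly with the boundary conditions \eqref{p5}, \eqref{p7}.
\item \textbf{Entropy inequality.} The inequality
\begin{equation}\label{w13}
\partial_tS+\Div(S\vu)-\Div\vj\ge\sigma
\end{equation}
holds against non-negative test functions in $C^1_c((T,\infty)\times\overline\Omega)$ vanishing on $\Gamma^\vt_D$.
\item \textbf{Ballistic energy inequality.} For every positive $\Theta\in C^1((T,\infty)\times\overline\Omega)$ with $\Theta=\vtB$ on $\Gamma^\vt_D$,
\begin{multline}\label{w14}
\ddt\Big(\E-\intO{(\Theta S+\bB\cdot\vB)}\Big)+\intO{\Theta\sigma}\\
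\le\intO{\big(\vj\cdot\Grad\Theta-S(\partial_t\Theta+\vu\cdot\Grad\Theta)\big)}+\W
\end{multline}
in $\mathcal{D}'(T,\infty)$, where
\[
\W=\intO{\Big(\vr\vg\cdot\vu-\vB\cdot\partial_t\bB+\big(\vB\times\vu+\zeta(\vt)\Curl\vB\big)\cdot\Curl\bB\Big)}.
\]
\end{itemize}
\end{Definition}
\end{mdframed}

We shall not use the induction equation directly. The momentum equation is needed only for test functions that vanish on $\partial\Omega$.

\section{Bounded absorbing set}
\label{AS}

\begin{mdframed}
\begin{Theorem}[Bounded absorbing set]\label{T1}
Let \eqref{w1}, \eqref{w2}, \eqref{w8} hold, and let the data be as in Section \ref{w}. Suppose that $\Gamma^\vt_D\neq\emptyset$ and that \eqref{K} is satisfied. Consider any of the following situations:
\begin{itemize}
\item[{\rm(a)}] $\beta\ge6$;
\item[{\rm(b)}] $\beta\ge10/3$ and \eqref{w3} holds;
\item[{\rm(c)}] $\beta>2$, \eqref{w3} holds, and only solutions with $\vt\in L^6_{\rm loc}(T,\infty;L^6(\Omega))$ are admitted.
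\end{itemize}
Then there are constants $R,c>0$ such that every weak solution in $(T,\infty)\times\Omega$ obeying \eqref{w11} satisfies
\begin{equation}\label{A1}
\sqrt{\E(t)}\le R+\Big[2\sqrt{\E(\tau)}-c\,(t-\tau)\Big]^+\qquad\text{for a.a. }T<\tau<t.
\end{equation}
In particular, $\E(t)\le R^2$ for all sufficiently large $t$ outside a null set. If $T$ is finite and $\E_T=\operatorname{ess\,lim\,inf}_{\tau\to T+}\E(\tau)$, this bound holds for a.a. $t>T+2\sqrt{\E_T}/c$.
\end{Theorem}
\end{mdframed}

Case (a) contains \cite[Theorem 3.1]{BF}. In case (c), the constants do not depend on the $L^6$ norm of $\vt$.

For the proof we introduce $D=1+\intO{\sigma}$ and, for a bounded interval $I$ with $\overline I\subset(T,\infty)$,
\[
X=X_I=\int_ID\dt,\qquad Y=Y_I=1+\operatorname*{ess\,sup}_I\E.
\]
We also put $U_r=\{x\in\Omega\ |\ \operatorname{dist}(x,\partial\Omega)<r\}$, and fix $r_0>0$ so that the distance to $\partial\Omega$ is of class $C^2$ on $\overline{U_{r_0}}$. From \eqref{w4}, \eqref{w11} and interpolation,
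\begin{equation}\label{A2}
\intO{\vr|\vu|}+\|\vr\|_{\frac32}+\|\vr\|_{\frac43}^{\frac43}\le C\sqrt\E,\qquad\|\vr\|_{L^{6/5}(U)}\le C\Big(\int_U\vr^{\frac53}\dx\Big)^{\frac14}\quad\text{for }U\subset\Omega.
\end{equation}

\subsection{Coercivity of the dissipation rate}

By \eqref{w8}, we have pointwise
\begin{equation}\label{A3}
\sigma\gtrsim|\mathbb{D}\vu|^2+|\Curl\vB|^2+|\Grad\log\vt|^2+|\Grad\vt^{\frac\beta2}|^2.
\end{equation}
Let $\mathcal{P}$ be the $L^2$ projection onto $\mathcal{H}$. The field $\mathbf{b}=\vB-\bB+\mathcal{P}\bB$ lies in $V_\vB\cap\mathcal{H}^\perp$, and $\|\vB-\mathbf{b}\|_{1,2}\le C$. Thus \eqref{w9}, \eqref{w10} and Poincar\'e's inequality give
\begin{equation}\label{A4}
\|\vu\|_{1,2}^2+\|\vB\|_{1,2}^2+\|\vt^{\frac\beta2}\|_{1,2}^2+\|\vt\|_{3\beta}^\beta\le CD.
\end{equation}
Since $\intO{\vt^{\beta+8/3}}\le\|\vt\|_{3\beta}^\beta\|\vt\|_4^{8/3}$, the temperature belongs to $L^6_{\rm loc}(L^6)$ whenever $\beta\ge10/3$. So (b) is a special case of (c).

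The next lemma says that subcritical norms are controlled essentially by the dissipation away from the boundary.

\begin{Lemma}\label{L1}
For all $\ep,r>0$ there are a compact set $K\subset\Omega$ and a constant $C$ such that
\[
\|\vu\|_4^2+\|\vB\|_4^2+\|\vu\|^2_{L^6(\Omega\setminus U_r)}\le\ep D+C\Big(1+\int_K\sigma\dx\Big).
\]
\end{Lemma}

\begin{proof}
We claim that, for some $k\in\mathbb{N}$ and all $\vv\in V_\vu$,
\[
\|\vv\|_4^2+\|\vv\|^2_{L^6(\Omega\setminus U_r)}\le\ep\|\mathbb{D}\vv\|_2^2+k\|\mathbb{D}\vv\|^2_{L^2(\Omega\setminus U_{1/k})}.
\]
If not, there are $\vv_k\in V_\vu$ for which the left side equals $1$ and the right side is less than $1$. By \eqref{w9} they are bounded in $W^{1,2}$, while $\mathbb{D}\vv_k\to0$ in $L^2_{\rm loc}(\Omega)$. Every weak limit vanishes by \eqref{K}, so $\vv_k\to0$ in $L^4(\Omega)$. Korn's inequality, applied to $\vv_k$ times a cut-off function, then gives $\vv_k\to0$ in $W^{1,2}_{\rm loc}(\Omega)$. Hence the left side tends to zero, a contradiction.

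The same argument, based on \eqref{w10}, yields
\[
\|\mathbf{b}\|_4^2\le\ep\|\Curl\mathbf{b}\|_2^2+k\|\Curl\mathbf{b}\|^2_{L^2(\Omega\setminus U_{1/k})}\qquad\text{for }\mathbf{b}\in V_\vB\cap\mathcal{H}^\perp
\]
and some $k$. As $\ep$ is arbitrary, the lemma follows from \eqref{A3}.
\end{proof}

\subsection{Work of the driving force and of the magnetic boundary data}

\begin{Lemma}\label{L2}
For every $\ep>0$ there are a compact set $K\subset\Omega$ and a constant $N$ such that, whenever $|I|\le1$,
\[
\int_I|\W|\dt\le\ep\big(X+\sqrt Y\big)+N\Big(1+\int_I\int_K\sigma\dx\dt\Big).
\]
\end{Lemma}

\begin{proof}
\textbf{Step 1: Magnetic terms.} By H\"older's inequality and \eqref{A4}, the terms of $\W$ containing $\bB$ are bounded by
\[
C\big(\|\vB\|_2+\|\vB\|_4\|\vu\|_4+\|1+\vt\|_4\|\Curl\vB\|_2\big)\le C\big(\|\vu\|_4^2+\|\vB\|_4^2\big)+CD^{\frac12+\frac1\beta}.
\]
Since $\beta>2$, Lemma \ref{L1} and Young's inequality give a bound of the required form.

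\smallskip\noindent
\textbf{Step 2: Pressure near the wall.} For $0<r\le r_0/4$ choose $h\in C^1[0,\infty)$ with
\[
h(0)=0,\quad h'=1\text{ on }[0,r],\quad0\le h\le2r,\quad-Cr\le h'\le1,\quad h=0\text{ on }[r_0,\infty).
\]
Let $d_0=\operatorname{dist}(\cdot,\partial\Omega)$ and $\bfphi=h(d_0)\Grad d_0$. This field vanishes on $\partial\Omega$ and is bounded in $C^1(\overline\Omega)$ uniformly in $r$. Moreover,
\begin{align*}
(\vr\vu\otimes\vu+p\mathbb{I}):\Grad\bfphi&=h'(d_0)\big(\vr(\vu\cdot\Grad d_0)^2+p\big)+h(d_0)(\vr\vu\otimes\vu+p\mathbb{I}):\Grad^2d_0\\
&\ge p\,1_{U_r}-Cr\big(\vr|\vu|^2+p\big).
\end{align*}
Test \eqref{p2} by $\bfphi$ over $I$. The terms at the end points of $I$, the Coriolis force and $\vr\vg$ contribute at most $C\sqrt Y$, by \eqref{A2}. The viscous stress and the Lorentz force contribute at most $CX$, because $\|1+\vt\|_2\|\Grad\vu\|_2+\|\vB\|_{1,2}^2\le CD$. Consequently,
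\begin{equation}\label{A5}
\int_I\int_{U_r}\vr^{\frac53}\dx\dt\le C\big(rY+\sqrt Y+X\big),
\end{equation}
with $C$ independent of $r$.

\smallskip\noindent
\textbf{Step 3: Driving force.} Split $\Omega$ into $\Omega\setminus U_r$ and $U_r$. By \eqref{A2}, \eqref{A4}, \eqref{A5} and H\"older's inequality,
\[
\int_I\intO{\vr|\vu|}\dt\le CY^{\frac14}\Big(\int_I\|\vu\|^2_{L^6(\Omega\setminus U_r)}\dt\Big)^{\frac12}+C\big(rY+\sqrt Y+X\big)^{\frac14}X^{\frac12}.
\]
The last term is at most $Cr^{1/4}(X+\sqrt Y)+C(X+\sqrt Y)^{3/4}$. It has the required form once $r$ is fixed small enough. For this $r$, the first term is handled by Young's inequality and Lemma \ref{L1}.
\end{proof}

\subsection{Renormalized entropy}

This subsection is needed only in case (c). Let $\max\{1,\ovt\}\le\theta_1<\theta_2$, and let $\chi\in C^1[0,\infty)$ satisfy
\[
\chi=0\text{ on }[0,\theta_1],\qquad\chi'>0\text{ on }(\theta_1,\theta_2),\qquad\chi=1\text{ on }[\theta_2,\infty).
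\]
Denote by $\chi^{-1}:[0,1]\to[\theta_1,\theta_2]$ the continuous inverse. For $z\in[0,1]$ put
\[
H(\vr,z)=\int_0^zS(\vr,\chi^{-1}(y))\,\mathrm{d}y,\qquad\Pi(\vr,z)=H-\vr\,\partial_\vr H=\int_0^z\partial_\vt p(\vr,\chi^{-1}(y))\,\mathrm{d}y.
\]
The function $z\mapsto zS(\vr,\vt)-H(\vr,z)$ is strictly concave and attains its maximum at $z=\chi(\vt)$. We define the \emph{renormalized entropy}
\begin{equation}\label{A6}
G(\vr,\vt)=\max_{0\le z\le1}\big(zS(\vr,\vt)-H(\vr,z)\big)=\chi(\vt)S(\vr,\vt)-H(\vr,\chi(\vt)).
\end{equation}
Set $\oS=S(\vr,\theta_2)$. Monotonicity of $S$ and \eqref{w5} give $0\le H,\partial_zH\le\oS$ and
\[
0\le\Pi\le\int_{\theta_1}^{\theta_2}\theta\chi'(\theta)\,\partial_\vt S(\vr,\theta)\,\mathrm{d}\theta\le C\oS.
\]
Taking $z=0$ and $z=1$ in \eqref{A6}, we also get
\begin{equation}\label{A7}
0\le G\le S,\qquad0\le S-G\le\oS.
\end{equation}

\begin{mdframed}
\begin{Proposition}[Renormalized entropy inequality]\label{P1}
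Let $\beta>2$ and let \eqref{w3} hold. Every weak solution with $\vt\in L^6_{\rm loc}(T,\infty;L^6(\Omega))$ satisfies
\begin{multline}\label{A8}
-\int_T^\infty\intO{G\,\partial_t\phi}\dt\ge\int_T^\infty\int_\Omega\Big(G\vu\cdot\Grad\phi-\phi\,\Pi(\vr,\chi(\vt))\Div\vu\\
-\vj\cdot\Grad\big(\phi\chi(\vt)\big)+\phi\chi(\vt)\sigma\Big)\dx\dt
\end{multline}
for all $\phi\in C^1_c((T,\infty)\times\overline\Omega)$, $\phi\ge0$, that vanish in a neighbourhood of $\Gamma^\vt_N$.
\end{Proposition}
\end{mdframed}

The proof is given in Section \ref{R}.

\subsection{Ballistic energy inequality}

\begin{Lemma}\label{L3}
Let $\ep,N>0$ and a compact set $K\subset\Omega$ be given. There is a constant $C$ such that, for every solution admitted in Theorem \ref{T1}, some function $\F=\F(t)$ satisfies
\begin{gather}
|\F-\E|\le C(1+\E)^{\frac34},\label{A9}\\
\ddt\F+\frac{\uvt}4D+N\int_K\sigma\dx\le\W+\ep\sqrt\E+C\qquad\text{in }\mathcal{D}'(T,\infty).\label{A10}
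\end{gather}
\end{Lemma}

\begin{proof}
\textbf{Step 1: Extension of the boundary temperature.} Let $\Lambda=\max\{1,\ovt,2N\}$ and $d=\operatorname{dist}(\cdot,\Gamma^\vt_D)$. Fix a smooth $\xi$ with $\xi=0$ on $(-\infty,-2]$, $\xi=1$ on $[0,\infty)$ and $0\le\xi'\le1$. For $0<\delta<r_0$ smaller than the distance of $\Gamma^\vt_D$ from $K\cup\Gamma^\vt_N$, define
\[
\Theta=\vtB+(\Lambda-\vtB)\,\xi\Big(\delta\log\frac d\delta\Big).
\]
Then $\Theta$ is admissible in \eqref{w14}, $\uvt\le\Theta\le\Lambda$, $|\partial_t\Theta|\le C$, and $\Theta=\Lambda$ where $d\ge\delta$. In particular,
\begin{equation}\label{A11}
\intO{\Theta\sigma}\ge\frac{\uvt}2\intO{\sigma}+N\int_K\sigma\dx,\qquad|\Grad\Theta|\le C\Lambda\frac\delta d,
\end{equation}
with $C$ independent of $\delta$.

\smallskip\noindent
\textbf{Step 2: Case (a).} Let $\F=\E-\intO{(\Theta S+\bB\cdot\vB)}$. Then \eqref{A9} follows from \eqref{w4} and \eqref{w6}. Hardy's inequality $\|v/d\|_2\le C\|v\|_{1,2}$ holds for $v$ vanishing on $\Gamma^\vt_D$. Applying it to $v=\vt^{\beta/2}-\vtB^{\beta/2}$, we obtain
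\[
\big\|(1+\vt^{\frac\beta2})\Grad\Theta\big\|_2\le C\Lambda\delta\sqrt D+C_\delta.
\]
Now $|\vj|\lesssim(1+\vt^{\beta/2})\sqrt\sigma$, and $\vt^3\le1+\vt^{\beta/2}$ because $\beta\ge6$. Using \eqref{w6} with a parameter $\ep'$, together with \eqref{A2} and \eqref{A4}, we find
\[
\intO{\Big(\big(|\vj|+S|\vu|\big)|\Grad\Theta|+S|\partial_t\Theta|\Big)}\le C\Lambda\delta D+C_\delta\,\ep'\sqrt\E+C_{\delta,\ep'}\sqrt D,
\]
where $C$ does not depend on $\delta$ or $\ep'$. Choose first $\delta$ with $C\Lambda\delta\le\uvt/8$, and then $\ep'$ with $C_\delta\ep'\le\ep$. Inequality \eqref{A10} follows from \eqref{w14}, \eqref{A11} and Young's inequality.

\smallskip\noindent
\textbf{Step 3: Case (c).} Fix any admissible $\delta$. Since $\int^\infty\mathrm{d}\theta/\theta=\infty$, we can choose $\theta_2$ and $\chi$ so that $\Lambda\theta\chi'(\theta)\le\uvt/8$ for all $\theta$. The function $\phi=\Lambda-\Theta$ is non-negative and vanishes near $\Gamma^\vt_N$. Put
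\[
\F=\E-\intO{(\Theta S+\phi G+\bB\cdot\vB)},
\]
which satisfies \eqref{A9} by \eqref{A7}. Apply \eqref{A8} to $\phi$ multiplied by a test function of time, and subtract the result from \eqref{w14}. Dropping the non-negative term $\phi\chi(\vt)\sigma$ on the left, we get
\begin{multline*}
\ddt\F+\intO{\Theta\sigma}\le\W+\intO{\phi\chi'(\vt)\,\vj\cdot\Grad\vt}+\intO{(1-\chi(\vt))\,\vj\cdot\Grad\Theta}\\
+\intO{\Big(\phi\,\Pi\,\Div\vu-(S-G)(\partial_t\Theta+\vu\cdot\Grad\Theta)\Big)}.
\end{multline*}
As $\vj\cdot\Grad\vt\le\vt\sigma$, the first integral on the right is at most $\uvt D/8$. The second involves only temperatures below $\theta_2$, so it is at most $C\sqrt D$. By \eqref{A7} and the bound on $\Pi$, the third is at most $C\|\oS\|_2\sqrt D$. Finally, \eqref{w7} and \eqref{A2} give
\[
\|\oS\|_2^2\le\ep'\sqrt\E+C_{\ep'}\qquad\text{for every }\ep'>0.
\]
Young's inequality and \eqref{A11} now yield \eqref{A10}, provided $\ep'$ is small.
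\end{proof}

\subsection{Pressure estimates}

The following lemma is a variant of the pressure estimates in \cite[Section 4]{FS} and \cite[Section 3.3]{BF}, with the same test function.

\begin{Lemma}\label{L4}
There is a constant $C_1$ such that, whenever $|I|=1$,
\[
\int_I\E\dt\le\frac18Y+C_1\sqrt Y\,X.
\]
\end{Lemma}

\begin{proof}
By \eqref{A2} and \eqref{A4},
\begin{equation}\label{A12}
\intO{\big(\vr|\vu|^2+\vt^4+|\vB|^2\big)}\le\|\vr\|_{\frac32}\|\vu\|_6^2+C\sqrt Y\|\vt\|_4^2+CD\le C\sqrt Y\,D.
\end{equation}
It remains to estimate $\vr^{5/3}$. Let $\mathcal{B}$ be the Bogovskii operator \cite{GHH}. For $1<q<\infty$, it is a bounded right inverse of $\Div$ from the mean-free functions in $L^q$ to $W^{1,q}_0$, and $\|\mathcal{B}[\Div\mathbf{h}]\|_q\lesssim\|\mathbf{h}\|_q$ if $\mathbf{h}\cdot\vn=0$ on $\partial\Omega$. Writing $\langle\cdot\rangle$ for the mean over $\Omega$, we test \eqref{p2} by
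\[
\bfphi=\mathcal{B}\big[\vr^\alpha-\langle\vr^\alpha\rangle\big],\qquad\alpha=\frac1{15}.
\]
As usual, this is done with bounded approximations of $\vr^\alpha$, cf. \cite[Section 2.2.5]{FN}. The bounds below are uniform in the approximation.

Since $\|\vr^\alpha\|_{15}=m_0^\alpha$, we have $\|\bfphi\|_\infty+\|\Grad\bfphi\|_{15}\le C$. From \eqref{w12} and the embedding $W^{1,30/17}\subset L^{30/7}$,
\[
\|\partial_t\bfphi\|_{\frac{30}7}\le C\Big(\|\vr^\alpha\vu\|_{\frac{30}7}+\|\vr^\alpha\Div\vu\|_{\frac{30}{17}}\Big)\le C\sqrt D.
\]
Therefore
\[
\intO{\big(|\vr\vu\cdot\partial_t\bfphi|+\vr|\vu|^2|\Grad\bfphi|\big)}\le C\|\vr\|_{\frac53}D\le CY^{\frac35}D.
\]
The viscous term is at most $C\|1+\vt\|_4\|\Grad\vu\|_2\le CY^{1/4}D$, and the Lorentz force gives at most $CD$. The end point terms, the Coriolis force and $\vr\vg$ give at most $C\sqrt Y$. Since $X\ge1$, we arrive at
\[
\int_I\intO{\vr^{\frac53+\alpha}}\dt\le C\int_I\intO{p}\dt+CY^{\frac35}X.
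\]
By \eqref{w4}, \eqref{A12} and Young's inequality, the pressure on the right can be absorbed. So the left side is at most $CY^{3/5}X$. Interpolation with the total mass gives
\[
\int_I\intO{\vr^{\frac53}}\dt\le C\big(Y^{\frac35}X\big)^{\frac{10}{11}}=CY^{\frac1{11}}\big(\sqrt Y\,X\big)^{\frac{10}{11}}.
\]
The lemma follows from this, \eqref{w4}, \eqref{A12} and Young's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Set $c_0=\uvt/8$ and $\ep=\min\{c_0,\,c_0/(36C_1)\}$. Take $K$ and $N$ from Lemma \ref{L2}, and then $\F$ from Lemma \ref{L3}. For $I=(t_1,t_2)$ with $|I|\le1$, these lemmas give
\begin{equation}\label{A13}
\F(t_2)-\F(t_1)+c_0X_I\le2\ep\sqrt{Y_I}+C.
\end{equation}
Here and below, times are taken outside a null set, which we choose invariant under integer shifts.

Let $I=(\tau,\tau+1)$ and $y=\F(\tau)$. Applying \eqref{A13} on $(\tau,t)$ and on $(t,\tau+1)$, and using \eqref{A9}, we get
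\begin{equation}\label{A14}
\F(\tau+1)-CY^{\frac34}\le\E(t)\le y+CY^{\frac34}\qquad\text{for a.a. }t\in I.
\end{equation}
In particular,
\begin{equation}\label{A15}
Y\le\frac32[y]^++C.
\end{equation}

Suppose $y\ge y_0$, where $y_0$ is a sufficiently large constant, so that $Y\le2y$. We claim that
\begin{equation}\label{A16}
\F(\tau+1)\le y-c_1\sqrt y,\qquad c_1=\frac{c_0}{24C_1}.
\end{equation}
This is clear if $\F(\tau+1)\le3y/4$. Otherwise \eqref{A14} gives $\E\ge y/2$ a.e. in $I$, and Lemma \ref{L4} yields
\[
\frac y2\le\frac y4+C_1\sqrt{2y}\,X,\qquad\text{whence}\qquad X\ge\frac{\sqrt y}{6C_1}.
\]
By \eqref{A13} and the choice of $\ep$,
\[
\F(\tau+1)\le y-\Big(\frac{c_0}{6C_1}-3\ep\Big)\sqrt y+C\le y-2c_1\sqrt y+C,
\]
and \eqref{A16} follows. If instead $y<y_0$, then \eqref{A13} and \eqref{A15} show that $\F(\tau+1)\le y_1$ for a constant $y_1$.

Thus the numbers $a_n=\sqrt{[\F(\tau+n)]^+}$ satisfy $a_{n+1}\le\max\{a_n-c_1/2,\sqrt{y_1}\}$, and so
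\[
a_n\le\max\{a_0-nc_1/2,\ \sqrt{y_1}\}.
\]
By \eqref{A9}, $a_0\le\sqrt{2\E(\tau)}+C$. By \eqref{A15}, $\sqrt{\E(t)}\le\sqrt2\,a_n+C$ for a.a. $t\in(\tau+n,\tau+n+1)$. This proves \eqref{A1} with $c=c_1/\sqrt2$. \qed

\section{Renormalized entropy inequality}
\label{R}

We now prove Proposition \ref{P1}. Fix a bounded interval $I$ with $\overline I\subset(T,\infty)$. By \eqref{w7}, the inequality $\vr^{2/3}\vt^{1/2}\le\vr^{5/6}+\vt^{5/2}$ and the assumption $\vt\in L^6$,
\begin{equation}\label{R1}
S\in L^2(I\times\Omega),\qquad\oS\le C(1+\vr^{\frac23})\in L^\infty(I;L^{\frac52}(\Omega)).
\end{equation}
Moreover, $\vt^{\beta/2}\in L^2(I;W^{1,2}(\Omega))$ and $\vj\in L^1(I\times\Omega)$.

We first treat test functions $\psi(t)\phi(x)$, where $\psi\in C^\infty_c(I)$, $\psi\ge0$, and $\phi=w^2$ with $0\ne w\in C^\infty_c(\Omega)$. Regard $\Omega$ as a subset of a flat torus $\mathbb{T}$. Multiplying $\vu$ and $\chi(\vt)$ by a cut-off function equal to $1$ near $\operatorname{supp}\phi$, we obtain functions in $L^2(I;W^{1,2}(\mathbb{T}))$, denoted by $\vu$ and $\overline z$, with $0\le\overline z\le1$. Functions containing a factor $\phi$, $w$ or $\Grad\phi$ are extended by zero. Norms in Sections \ref{R.1}--\ref{R.3} are taken over $\mathbb{T}$.

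\subsection{An auxiliary obstacle problem}
\label{R.1}

Let $[\,\cdot\,]_\ell$ denote spatial convolution with an even non-negative mollifier of radius $\ell$, and let $S_\ell=[\phi S]_\ell$. For $\lambda>0$ consider
\[
J(t,z)=\intT{\Big(zS_\ell-\phi H(\vr,z)-\frac\lambda2|\Grad z|^2\Big)},\qquad z\in\mathcal{Z}=\{z\in W^{1,2}(\mathbb{T})\ |\ 0\le z\le1\}.
\]
This functional is strictly concave and has a unique maximizer $z(t)$. The maximizer solves a double obstacle problem for $-\lambda\Del$ with constant obstacles and with right-hand side $S_\ell-\phi\,\partial_zH(\vr,z)\in L^2$. By the classical regularity theory \cite[Chapter IV]{KS}, $z(t)\in W^{2,2}(\mathbb{T})$ and
\begin{equation}\label{R2}
-\lambda\Del z=\big(S_\ell-\phi\,\partial_zH(\vr,z)\big)1_{\{0<z<1\}}\qquad\text{a.e.}
\end{equation}
For fixed $\ell$ and $\lambda$, it follows that $z(t)$ is bounded in $W^{2,2}$ uniformly in $t$. By uniqueness and compactness, $z(t)\in W^{1,4}$ depends continuously on $(S_\ell(t),\vr(t))\in L^2\times L^{5/3}$. In particular, it is a measurable function of $t$.

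\subsection{Evolution of the maximum}

By \eqref{R1} and the commutator lemma \cite[Lemma II.1]{DL},
\[
r_\ell=\Div(S_\ell\vu)-\Div[\phi S\vu]_\ell\to0\quad\text{in }L^1(I\times\mathbb{T})\quad\text{as }\ell\to0.
\]
Let $v\in\mathcal{Z}\cap W^{1,4}$ be independent of time. Testing \eqref{w13} by $\phi[v]_\ell$ gives
\[
\ddt\intT{vS_\ell}\ge\intT{\Big(\big(S_\ell\vu-[\phi\vj]_\ell\big)\cdot\Grad v+r_\ell v+v\big[(S\vu-\vj)\cdot\Grad\phi+\phi\sigma\big]_\ell\Big)}.
\]
The renormalized equation of continuity gives
\[
\ddt\intT{\phi H(\vr,v)}=\intT{\Big(\phi\,\partial_zH(\vr,v)\,\vu\cdot\Grad v+H(\vr,v)\,\vu\cdot\Grad\phi+\phi\,\Pi(\vr,v)\Div\vu\Big)}.
\]
To justify this, note that $b=H(\cdot,z)$ is continuous on $[0,\infty)$, is $C^1$ on $(0,\infty)$, and satisfies $|b|+|\vr b'|\le C\oS$. So \eqref{w12} extends to such $b$ by truncation and dominated convergence. The identity therefore holds for the Bernstein polynomials of $H$ in the variable $z$. It passes to the limit, because these polynomials and their $z$-derivatives converge pointwise under the same bounds.

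Subtracting the two relations, we get $\ddt J(t,v)\ge L(t,v)$, where
\begin{align}
L(t,v)={}&\intT{\big(S_\ell-\phi\,\partial_zH(\vr,v)\big)\vu\cdot\Grad v}-\intT{[\phi\vj]_\ell\cdot\Grad v}\nonumber\\
&+\intT{\Big(r_\ell v+v\big[(S\vu-\vj)\cdot\Grad\phi+\phi\sigma\big]_\ell-H(\vr,v)\,\vu\cdot\Grad\phi-\phi\,\Pi(\vr,v)\Div\vu\Big)}.\label{R3}
\end{align}
By \eqref{R1}, $L(t,\cdot)$ is continuous on $\mathcal{Z}\cap W^{1,4}$. On bounded subsets it is dominated by an integrable function of $t$. By separability, the integrated form of $\ddt J\ge L$ holds for all such $v$ outside a single null set of times. We may therefore insert $v=z(t)$. For $\mathcal{J}(t)=J(t,z(t))$ and $h>0$, maximality gives
\[
\mathcal{J}(t+h)-\mathcal{J}(t)\ge J(t+h,z(t))-J(t,z(t))\ge\int_0^hL(t+s,z(t))\,\mathrm{d}s\qquad\text{for a.a. }t.
\]
Multiply by $\psi(t)/h$, integrate, and let $h\to0$. Since $z(\cdot-s)\to z$ in $L^1(W^{1,4})$ locally in $I$ as $s\to0$, dominated convergence yields
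\begin{equation}\label{R4}
-\int_I\psi'\mathcal{J}\dt\ge\int_I\psi\,L(t,z(t))\dt.
\end{equation}

\subsection{Passage to the limit}
\label{R.3}

\textbf{Step 1: Choice of $\ell$.} Let $f=[\vt^{\beta/2}-\theta_2^{\beta/2}]^+$ and $F_\ell=[\phi f^2]_\ell$. As $\ell\to0$, we have $F_\ell\to\phi f^2$ in $L^1(I;L^3)$. The function $[\phi\oS-S_\ell]^+$ is dominated by $\phi\oS\in L^\infty(I;L^{3/2})$ and converges a.e. to $\phi[\oS-S]^+$, which vanishes where $f>0$. Hence we can choose $\ell=\ell(\lambda)\le\lambda$ so small that
\begin{equation}\label{R5}
\|S_\ell-\phi S\|_{L^1(I\times\mathbb{T})}\le\lambda^2,\qquad\int_I\intT{F_\ell\,[\phi\oS-S_\ell]^+}\dt\le\lambda.
\end{equation}
We now let $\lambda\to0$.

\smallskip\noindent
\textbf{Step 2: Convergence of the maximizers.} The inequality $J(t,z)\ge J(t,\overline z)$ implies
\[
\intT{\phi\Big(G-\big(zS-H(\vr,z)\big)\Big)}+\frac\lambda2\|\Grad z\|_2^2\le\frac\lambda2\|\Grad\overline z\|_2^2+\|S_\ell-\phi S\|_1.
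\]
By \eqref{A6}, the first integrand is non-negative, and on $\{\phi>0\}$ it vanishes only if $z=\chi(\vt)$. In view of \eqref{R5}, $\Grad z$ is bounded in $L^2(I\times\mathbb{T})$. Along a subsequence,
\[
z\to\chi(\vt)\ \text{ a.e.},\qquad\Grad z\to\Grad\chi(\vt)\ \text{ weakly in }L^2\qquad\text{on }I\times\{\phi>0\},
\]
and $\mathcal{J}\to\intO{\phi G}$ in $L^1(I)$. Recall that $\Grad\phi=0$ on $\{\phi=0\}$. Therefore the last integral in \eqref{R3}, with $v=z$, converges in $L^1(I)$ to
\[
\intO{\Big(G\vu\cdot\Grad\phi-\chi(\vt)\,\vj\cdot\Grad\phi+\phi\chi(\vt)\sigma-\phi\,\Pi(\vr,\chi(\vt))\Div\vu\Big)}.
\]

\noindent
\textbf{Step 3: Convective term.} We have $\Grad z=0$ a.e. on $\{z=0\}\cup\{z=1\}$. So, by \eqref{R2}, the first integral in \eqref{R3} equals
\[
-\lambda\intT{\Del z\ \vu\cdot\Grad z}=\lambda\intT{\Big(\Grad z\otimes\Grad z-\frac12|\Grad z|^2\mathbb{I}\Big):\Grad\vu}.
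\]
The interpolation inequality $\|\Grad z\|_4^2\le C\|z\|_\infty\|\Del z\|_2$, together with \eqref{R1} and \eqref{R2}, shows that $\lambda\Grad z\otimes\Grad z$ is bounded in $L^2(I\times\mathbb{T})$. By Step 2 it tends to zero in $L^1$, and hence weakly in $L^2$. Thus this term disappears from \eqref{R4} in the limit.

\smallskip\noindent
\textbf{Step 4: Heat flux.} As $\vj$ need not be square integrable, we first derive a weighted bound on $\Grad z$. Integration by parts gives
\[
\intT{F_\ell|\Grad z|^2}=\intT{(1-z)\Grad F_\ell\cdot\Grad z}+\intT{F_\ell(1-z)\Del z}.
\]
By the Cauchy--Schwarz inequality, $|\Grad F_\ell|^2\le4F_\ell\big[|\Grad(wf)|^2\big]_\ell$. By \eqref{R2}, $\lambda\Del z\le[\phi\oS-S_\ell]^+$. Using \eqref{R5} and Young's inequality, we conclude that
\begin{equation}\label{R6}
\int_I\intT{F_\ell|\Grad z|^2}\dt\le4\|\Grad(wf)\|^2_{L^2(I\times\mathbb{T})}+2.
\end{equation}

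For $k\ge2\theta_2$, split $\vj=\vj1_{\{\vt\le k\}}+\vj1_{\{\vt>k\}}$. The first part belongs to $L^2(I\times\Omega)$. Since $\Grad\chi(\vt)=0$ on $\{\vt>k\}$, Step 2 gives
\[
\int_I\psi\intT{[\phi\vj1_{\{\vt\le k\}}]_\ell\cdot\Grad z}\dt\to\int_I\psi\intO{\phi\,\vj\cdot\Grad\chi(\vt)}\dt.
\]
On $\{\vt>k\}$ we have $|\vj|\le Cf|\Grad f|$. By the Cauchy--Schwarz inequality and \eqref{R6},
\[
\int_I\intT{\big|[\phi\vj1_{\{\vt>k\}}]_\ell\big|\,|\Grad z|}\dt\le C\big\|1_{\{\vt>k\}}\Grad f\big\|_{L^2(I\times\Omega)}
\]
uniformly in $\lambda$ and $k$. The right side tends to zero as $k\to\infty$.

Steps 2--4 turn \eqref{R4} into \eqref{A8} for the test functions $\psi w^2$. Such products include a family of space-time mollifiers and their translates. Hence \eqref{A8} holds for all non-negative test functions with compact support in $(T,\infty)\times\Omega$.

\subsection{Extension up to the boundary}

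Let $\phi$ be as in Proposition \ref{P1}, and let $d=\operatorname{dist}(\cdot,\Gamma^\vt_D)$. Take a smooth $\iota$ with $0\le\iota\le1$, $\iota=0$ on $[0,1]$ and $\iota=1$ on $[2,\infty)$. We apply \eqref{A8} to $\phi\,\iota(d/\ep)$. The terms containing $\iota'$ are bounded by
\[
C\int_I\int_{\{d<2\ep\}}\Big(S\,\frac{|\vu\cdot\Grad d|}d+|\Grad\vt^{\frac\beta2}|\,\frac{\vt^{\frac\beta2}\chi(\vt)}d\Big)\dx\dt,
\]
where $I$ contains the time support of $\phi$. Near $\Gamma^\vt_D$, both $\vu\cdot\Grad d$ and $\vt^{\beta/2}\chi(\vt)$ belong to $L^2(I;W^{1,2})$. Their traces on $\Gamma^\vt_D$ vanish, because $\vu\cdot\vn=0$ and $\theta_1\ge\ovt$. By Hardy's inequality and \eqref{R1}, the integrand is integrable near $\Gamma^\vt_D$, so these terms tend to zero with $\ep$. All other terms converge by dominated convergence. This proves Proposition \ref{P1}. \qed

\section{Concluding discussion}
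\label{C}

\subsection{Optimality of the boundary conditions}

\begin{mdframed}
\begin{Theorem}[Characterization of dissipative boundary conditions]\label{T2}
Let \eqref{w1}, \eqref{w2}, \eqref{w8} hold, let the fluid have bulk viscosity, and assume {\rm(a)} or {\rm(b)} of Theorem \ref{T1}. The system \eqref{p1}--\eqref{p7} is dissipative for every choice of the data if and only if both of the following conditions hold:
\begin{itemize}
\item[{\rm(i)}] $\Gamma^\vt_D\ne\emptyset$;
\item[{\rm(ii)}] $\Gamma^\vu_D\ne\emptyset$, or $\Omega$ is not rotationally symmetric about any axis.
\end{itemize}
Conditions {\rm(i)} and {\rm(ii)} are necessary also without bulk viscosity.
\end{Theorem}
\end{mdframed}

\begin{proof}
Sufficiency is Theorem \ref{T1}. For necessity take $\vg=\bfomega=0$, $\bB=0$ and $\vtB=1$. If (i) fails, the constant states $(m_0/|\Omega|,\vt,0,0)$ are solutions, and their energy is unbounded as $\vt\to\infty$.

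Suppose (ii) fails. Let $\vv\neq0$ be the velocity field of a rigid rotation that preserves $\Omega$. By \eqref{w2} and $P'(0)>0$, the function $h(\vr)=\int_1^\vr P'(Z)Z^{-1}\,\mathrm{d}Z$ is an increasing diffeomorphism of $(0,\infty)$ onto $R$. For $A>0$ set
\[
\vu=A\vv,\qquad\vt=1,\qquad\vB=0,\qquad\vr=h^{-1}\Big(\frac{A^2}2|\vv|^2+c_A\Big),
\]
where $c_A$ is determined by $\intO{\vr}=m_0$. We have $\mathbb{S}=0$, $\vv\cdot\Grad\vr=0$ and $\vv\cdot\Grad\vv=-\Grad|\vv|^2/2$. So this is a classical stationary solution. Since $\vr$ is an increasing function of $|\vv|$, Chebyshev's integral inequality gives
\[
\E\ge\frac{A^2m_0}{2|\Omega|}\intO{|\vv|^2},
\]
which is unbounded as $A\to\infty$.
\end{proof}

\subsection{Radiative heat conduction}

Theorem \ref{T1} does not assert that solutions exist. The existence theory for non-constant boundary temperature \cite{CF,FGKS} is, to our knowledge, available only for $\beta>6$ and for particular combinations of boundary conditions.

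The proof does provide the {\it a priori} bounds that are missing for smaller $\beta$. Suppose $\kappa\approx1+\vt^3$ and \eqref{w3} holds. Weak solutions of the problem with conductivity $\kappa(\vt)+\delta\vt^7$, $0<\delta\le1$, automatically have $\vt\in L^6_{\rm loc}$. In case (c), the upper bound on the conductivity affects the constants only through its maximum on $[0,\theta_2]$. Hence these solutions satisfy \eqref{A1} with $R$ and $c$ independent of $\delta$. We do not carry out the limit $\delta\to0$ here.

\subsection{Open problems}

For $2<\beta<10/3$, we do not know whether \emph{every} weak solution is absorbed. The assumption $\vt\in L^6_{\rm loc}$ is used only to obtain $S\in L^2$ in \eqref{R1}. We also do not know whether \eqref{w3} can be dropped for $\beta<6$, or whether the absorption time in \eqref{A1} is optimal. Finally, without bulk viscosity, Theorems \ref{T1} and \ref{T2} leave one geometric case undecided: complete slip in a domain that has no axis of symmetry but admits a non-zero conformal Killing field tangent to its boundary.

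\end{document}
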